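\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Succ}{Succ}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Cc}{C_{\mathrm{c}}}
\newcommand{\Cnc}{C_{\mathrm{nc}}}
\newcommand{\Csum}{C_{\mathrm{sum}}}
\newcommand{\eps}{\varepsilon}

\title{Inapproximability of Broadcast Channel Coding and of the \\ Shannon and Gelfand--Pinsker Capacities of Channels with State}
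\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity of a point-to-point channel can be computed efficiently, and the best success probability for sending a given number of messages can be approximated to within $1-1/e$. We show that both facts break down once there is a second receiver or a state known to the sender.
\begin{itemize}
\item \emph{Broadcast Channel Coding}: given a channel with two receivers and numbers $k_1,k_2$ of messages, maximize the probability that both receivers decode correctly. For every fixed $k_1$ and $\eps>0$, we prove that it is NP-hard to distinguish optimum $1$ from optimum at most $(1-1/e)/k_1+\eps$. In particular, there is no constant factor approximation unless P $=$ NP, which answers a question of Fawzi and Ferm\'e.
\item \emph{Capacity of a Channel with State}: given a channel whose state is known to the sender, causally (Shannon) or noncausally (Gelfand and Pinsker), compute its capacity. We prove that both capacities are NP-hard to approximate to within any constant factor, even if an additive error of $(\log N)^{1-\gamma}$ bits is also allowed. Here $N$ is the input length and $\gamma>0$ is any constant.
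\item \emph{Sum Capacity of a Semi-Deterministic Broadcast Channel}: we prove that this quantity is NP-hard to approximate to within $(\log N)^{1-\gamma}$ bits.
\end{itemize}
The first result gives the exact threshold for every fixed $k_1$, since a simple algorithm achieves the ratio $(1-1/e)/k_1$. The exponent in the other two cannot be increased beyond one, since all these capacities lie between $0$ and $\log N$.

All our reductions use a channel that masks the message with a hash of a Label Cover label. For the exact threshold we combine it with Feige's set system, after removing the locality of the Label Cover instance. For the capacities we prove a relative entropy inequality that holds for every input distribution.
\end{abstract}

\section{Introduction}

Information theory offers two ways to measure a noisy channel: the best success probability for a prescribed number of messages in one use, and the best rate over many uses. For a point-to-point channel given by its transition matrix, both are well understood algorithmically. The capacity is the maximum of a concave function and can be computed by the algorithm of Arimoto and Blahut~\cite{Ari72,Bla72}. The success probability is the maximum of a submodular function, and Barman and Fawzi~\cite{BF18} showed that its approximation threshold is $1-1/e$.

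Much less is known about the next simplest models. We study two of them: the broadcast channel of Cover~\cite{Cov72}, and the channel with state known to the sender~\cite{Sha58,GP80a}. Throughout, a channel is given as an explicit table of rational probabilities, $N$ is the length of the input, and logarithms are in base two. We write QP for the class of problems solvable in time $2^{(\log n)^{O(1)}}$.

\subsection{Broadcast Channel Coding}

A broadcast channel $W(y_1,y_2\mid x)$ has an input $x\in\cX$ and delivers $y_1\in\cY_1$ and $y_2\in\cY_2$ to two receivers. The sender encodes a uniformly random pair $(i,j)\in[k_1]\times[k_2]$ as an input. The first receiver must recover $i$ from $y_1$, and the second must recover $j$ from $y_2$. The decoders are partitions $(A_i)_{i\in[k_1]}$ of $\cY_1$ and $(B_j)_{j\in[k_2]}$ of $\cY_2$, with empty parts allowed, so the best success probability is
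\begin{equation}\label{eq:succ}
\Succ(W,k_1,k_2)=\max_{(A_i),(B_j)}\ \frac{1}{k_1k_2}\sum_{i,j}\max_{x\in\cX}W(A_i\times B_j\mid x).
\end{equation}
\emph{Broadcast Channel Coding} is the problem of computing this value.

Its approximability was first studied by Fawzi and Ferm\'e~\cite{FF23}. They gave a $(1-1/e)^2$-approximation for deterministic channels and asked for the best ratio in general. The only NP-hardness known is the factor $1-1/e$ inherited from the point-to-point case. Fawzi and Ferm\'e expected that no constant ratio is achievable, and left this open~\cite[Section~6]{FF23}. As evidence, they proved a lower bound in a value query model, with a ratio of about $1/\sqrt m$ when one output alphabet has size $m$. That bound does not apply to algorithms that can read the channel.

We confirm their expectation, and determine the threshold exactly for every fixed $k_1$.

\begin{theorem}\label{thm:tight}
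For every integer $k\ge1$ and every $\eps>0$, it is NP-hard, given $W$ and $k_2$, to distinguish between the following two cases:
\begin{itemize}
\item \emph{(Completeness)} $\Succ(W,k,k_2)=1$.
\item \emph{(Soundness)} $\Succ(W,k,k_2)\le(1-1/e)/k+\eps$.
\end{itemize}
\end{theorem}

The matching algorithm ignores the first receiver. It runs the algorithm of~\cite{BF18} on the channel to the second receiver, and lets the first receiver output a fixed guess. The optimum for the second receiver alone is at least $\Succ(W,k,k_2)$, and the guess is right with probability $1/k$, independently of everything else. The ratio is therefore $(1-1/e)/k$.

A broadcast channel is \emph{semi-deterministic} if $y_2$ is a function of $x$. In contrast with deterministic channels, these are already hard.

\begin{theorem}\label{thm:semi}
For every $k\ge2$ and $\eps>0$, it is NP-hard to distinguish $\Succ(W,k,k_2)=1$ from $\Succ(W,k,k_2)\le 1/k+\eps$ for semi-deterministic $W$. If $k$ is part of the input and $\mathrm{NP}\not\subseteq\mathrm{QP}$, then for every $\gamma>0$ no polynomial time algorithm distinguishes value $1$ from value at most $2^{-(\log N)^{1-\gamma}}$ for such channels.
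\end{theorem}

The ratio $1/k$ is again tight, because an optimal code for a deterministic point-to-point channel is trivial to find.

\subsection{Capacity of a Channel with State}

A channel with state is a kernel $W(y\mid x,s)$ together with a distribution on states $s\in\cS$. A fresh state is drawn for each use and is shown to the sender but not to the receiver. Shannon~\cite{Sha58} determined the capacity $\Cc$ when the sender sees the states one at a time. Gelfand and Pinsker~\cite{GP80a} determined the capacity $\Cnc$ when the sender sees all of them in advance. Their formulas are
\begin{equation}\label{eq:capacities}
\Cc(W)=\max_{U\text{ independent of }S}I(U;Y),\qquad \Cnc(W)=\max\big(I(U;Y)-I(U;S)\big).
\end{equation}
The maxima are over finitely supported $(U,S,X)$ in which $S$ has the given distribution, and $Y$ is drawn from $W(\cdot\mid X,S)$; see~\cite[Chapter~7]{EK11}. One has $0\le\Cc\le\Cnc\le\log|\cX|$.

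Although these formulas involve a single use of the channel, the variable $U$ in effect ranges over all maps from $\cS$ to $\cX$. The Blahut--Arimoto type algorithm of Dupuis, Yu and Willems~\cite{DYW04} works with this exponentially large set. We are not aware of an earlier inapproximability result for either capacity. The closest result known to us is due to Leditzky, Alhejji, Levin and Smith~\cite{LALS20}, who showed that the sum capacity of a multiple-access channel is NP-hard to compute to inverse polynomial precision. We obtain far larger gaps.

\begin{theorem}\label{thm:state}
For all $\gamma,\eps\in(0,1)$, it is NP-hard, given a channel $W$ with uniformly distributed state and a number $R\ge(\log N)^{1-\gamma}$, to distinguish between the following two cases:
\begin{itemize}
\item \emph{(Completeness)} $\Cc(W)\ge R$.
\item \emph{(Soundness)} $\Cnc(W)\le\eps R$.
\end{itemize}
If $\mathrm{NP}\not\subseteq\mathrm{QP}$, no polynomial time algorithm distinguishes the two cases even when $\eps R$ is replaced by $2^{-R}$. In both statements one may further require $R=\Omega(\log|\cX|)$, with a constant depending on $\gamma$ and $\eps$.
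\end{theorem}

Thus a channel may carry many bits per use under a one-letter causal scheme, and yet be hard to tell apart from a channel that is almost useless at every block length, even noncausally.

\subsection{Sum Capacity of Semi-Deterministic Broadcast Channels}

Semi-deterministic channels are one of the few classes of broadcast channels whose capacity region is known~\cite{Mar79,GP80b}; see~\cite[Chapter~8]{EK11}. In particular, the largest achievable sum of the two rates is
\begin{equation}\label{eq:sum}
\Csum(W)=\max_{(U,X)}\big(H(Y_2\mid U)+I(U;Y_1)\big).
\end{equation}
Our last result says that this formula cannot be evaluated efficiently, even very roughly.

\begin{theorem}\label{thm:sum}
For every $\gamma\in(0,1)$, it is NP-hard to approximate the sum capacity of a semi-deterministic broadcast channel to within an additive error of $(\log N)^{1-\gamma}$.
\end{theorem}

\section{Inapproximability of Semi-Deterministic Broadcast Channel Coding}\label{sec:semi}

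We begin with Theorem~\ref{thm:semi}. Its proof is the shortest, and it introduces the channel used in the rest of the paper.

\subsection{Preliminaries}

\begin{definition}[Label Cover]
An instance $\cG$ consists of a bipartite multigraph with sides $\cS$ and $V$ in which all vertices of $\cS$ have the same positive degree, label sets $\Sigma_L$ and $\Sigma_R\subseteq\{0,1\}^\ell$, and a map $\pi_e:\Sigma_L\to\Sigma_R$ for each edge $e$. Labelings $a:\cS\to\Sigma_L$ and $b:V\to\Sigma_R$ \emph{satisfy} $e=(s,v)$ if $\pi_e(a(s))=b(v)$. The largest fraction of edges that can be satisfied is $\val(\cG)$. Labelings that satisfy all edges are \emph{perfect}.
\end{definition}

We use the PCP theorem~\cite{AS98,ALMSS98} and parallel repetition~\cite{Raz98} in the regular form given by Feige~\cite{Fei98}.

\begin{theorem}\label{thm:raz}
There is $\alpha\in(0,1]$ with the following property. Given a 3CNF formula of size $n$ and an integer $r$, one can construct in time $n^{O(r)}$ a Label Cover instance $\cG$ on a simple biregular graph, with $|\Sigma_L|=7^r$ and $\Sigma_R=\{0,1\}^r$. If the formula is satisfiable then $\val(\cG)=1$, and otherwise $\val(\cG)\le2^{-\alpha r}$.
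\end{theorem}

Let $Z$ be an abelian group of order $k$. By a \emph{hash family} we mean a family $\cH$ of maps $\{0,1\}^\ell\to Z$ such that $h(b)-h(b')$ is uniform in $Z$ whenever $b\ne b'$ and $h$ is uniform in $\cH$. We need two standard examples.
\begin{itemize}
\item[(H1)] For any $k$, let $Z=\mathbb Z_k$ and take the maps $b\mapsto\sum_i c_ib_i$ with $c\in\mathbb Z_k^\ell$. This family has size $k^\ell$.
\item[(H2)] For $k=2^d$ with $d\le\ell$, let $Z=\mathbb F_2^d$. For each $c\in\mathbb F_{2^\ell}$, take the map that sends $b$ to the first $d$ bits of the product $cb$. This family has size $2^\ell$.
\end{itemize}
The next lemma is the computation behind the leftover hash lemma~\cite{ILL89}. It matters for us that the shift $m$ may be correlated with $b$.

\begin{lemma}\label{lem:hash}
Let $(b,m)$ be any random element of $\{0,1\}^\ell\times Z$, and let $p_h$ be the distribution of $h(b)+m$. If no value of $b$ has probability more than $\theta$, then
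\[
\E_{h\in\cH}\Big[k\sum_{z\in Z}p_h(z)^2\Big]\le1+k\theta.
\]
\end{lemma}

\begin{proof}
Let $(b',m')$ be an independent copy of $(b,m)$. The left side is $k\Pr[h(b)+m=h(b')+m']$. We have $\Pr[b=b']\le\theta$. For any fixed $b\ne b'$ and any $m,m'$, the two sums are equal with probability $1/k$.
\end{proof}

\subsection{The Masking Channel}

The channel is shown in Figure~\ref{fig:mask}. The idea is that the sender and the receiver agree on perfect labelings, which lets the receiver remove the mask. The sender does not know which edge will be drawn. If there are no good labelings, the label $\pi_e(a)$ is unpredictable given $v$, and its hash hides the message.

\begin{figure}[h!]
\begin{framed}
Parameters: a Label Cover instance $\cG$ and a hash family $\cH$ into a group $Z$ of order $k$.\\
Input: $(s,a,m)\in\cS\times\Sigma_L\times Z$.
\begin{itemize}
\item Sample a uniformly random edge $e=(s,v)$ incident to $s$.
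\item Sample a uniformly random $h\in\cH$.
\item Output $(v,\ h,\ h(\pi_e(a))+m)\in\cY:=V\times\cH\times Z$.
\end{itemize}
\end{framed}
\caption{The masking channel $K$}
\label{fig:mask}
\end{figure}

If $a^*,b^*$ are perfect and the input is $(s,a^*(s),m)$, then every possible output $(v,h,z)$ satisfies
\begin{equation}\label{eq:decode}
m=z-h(b^*(v)).
\end{equation}

For the soundness analysis, let $\mu_s$ be the distribution of $(v,h,z)$ in which $v$ is the endpoint of a random edge at $s$, and $h,z$ are uniform and independent. Let $\mu=\E_{s\in\cS}\mu_s$. For $A\subseteq\cY$ put
\[
g_s(A)=\max_{a,m}K(A\mid s,a,m).
\]
Averaging over $m$ shows that $g_s(A)\ge\mu_s(A)$. When $\cG$ has small value, the sender cannot do much better than this on average.

\begin{lemma}\label{lem:advantage}
If $\val(\cG)\le\sigma$, then every partition $(A_1,\dots,A_k)$ of $\cY$ satisfies
\[
\E_{i\in[k]}\ \E_{s\in\cS}\big[g_s(A_i)-\mu_s(A_i)\big]\le\sqrt\sigma.
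\]
\end{lemma}

\begin{proof}
Fix $A\subseteq\cY$, and for each $s$ choose $a(s),m(s)$ attaining $g_s(A)$. Let $P$ be the output distribution on input $(s,a(s),m(s))$ for uniform $s$, so that $P(A)=\E_sg_s(A)$. Write $b=\pi_e(a(s))$, and let $\theta_v$ be the largest probability of a value of $b$ given $v$. Labeling each $v$ with its most likely value shows that $\E_v\theta_v\le\sigma$.

The pair $(v,h)$ has the same distribution under $P$ and $\mu$. Applying Lemma~\ref{lem:hash} for each $v$ gives
\[
\sum_{y:\,\mu(y)>0}\frac{(P(y)-\mu(y))^2}{\mu(y)}=\E_{v,h}\Big[k\sum_zP(z\mid v,h)^2\Big]-1\le k\sigma.
\]
By Cauchy--Schwarz, $P(A)-\mu(A)\le\sqrt{k\sigma\mu(A)}$. Apply this to each $A_i$ and average. Since $\E_i\mu(A_i)=1/k$, concavity of the square root gives the claim.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Take $\cG$ from Theorem~\ref{thm:raz} and put $\sigma=2^{-\alpha r}$. On input $(s,a,m)$, the broadcast channel $W$ gives the output of $K$ to the first receiver and gives $s$ to the second. It is semi-deterministic. Let $k_2=|\cS|$.

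{\bf Completeness.} Identify the two message sets with $Z$ and $\cS$, and encode $(m,s)$ as $(s,a^*(s),m)$. The second receiver sees its message, and the first uses~\eqref{eq:decode}.

{\bf Soundness.} For any decoders, $\max_xW(A_i\times B_j\mid x)\le\sum_{s\in B_j}g_s(A_i)$. Summing over $i,j$ and using Lemma~\ref{lem:advantage}, their success probability is at most
\[
\E_i\E_sg_s(A_i)\le\frac1k+\sqrt\sigma.
\]

For the first statement, use (H1) and a constant $r$ with $\sqrt\sigma\le\eps$. For the second, let $r=\lceil\log n\rceil^{\lceil1/\gamma\rceil}$ and use (H2) with $k=2^r$. The reduction takes time $n^{O(r)}$, which is quasi-polynomial. Since $\log N=O(r\log n)$ and $r^\gamma\ge\log n$, we have $(\log N)^{1-\gamma}=o(r)$, while the value in the soundness case is $2^{-\Omega(r)}$.
\end{proof}

\section{The Exact Threshold for Broadcast Channel Coding}

To gain the further factor $1-1/e$, we make decoding hard for the second receiver as well. As in~\cite{BF18}, we use the channel that takes a set from a hard instance of Maximum Coverage and outputs a random element of it. The set system is Feige's~\cite{Fei98}. We need its soundness for all numbers of sets at once, a form that goes back to~\cite{FLT04}. A proof is included in Appendix~\ref{app:cover}.

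\begin{lemma}\label{lem:cover}
Let $\cG$ be as in Theorem~\ref{thm:raz} with $r$ constant, and let $n_0=|\cS|$. One can construct in polynomial time a set $\Omega$ and a family $\mathcal T$ of subsets of $\Omega$, each of size $|\Omega|/n_0$, such that:
\begin{itemize}
\item \emph{(Completeness)} If $\val(\cG)=1$, then some $n_0$ members of $\mathcal T$ partition $\Omega$.
\item \emph{(Soundness)} If $\val(\cG)\le\sigma$, then for every $\lambda\ge0$, any at most $\lambda n_0$ members of $\mathcal T$ cover at most an $f(\lambda)$ fraction of $\Omega$, where $f(\lambda)=1-e^{-\lambda}+2(1+\lambda)\sqrt\sigma$.
\end{itemize}
\end{lemma}

\subsection{A First Attempt}

The obvious reduction runs the channel of Section~\ref{sec:semi} and the coverage channel side by side, with $k_2=n_0^2$. The two losses need not multiply, because $K$ is local: its output $v$ says roughly where $s$ is. Suppose, for instance, that the graph of $\cG$ has $k$ components of equal size. The sender can then signal $i$ by choosing $s$ in the $i$-th component, and never use $m$. Each $j$ now needs $k$ different inputs, so each $s$ is used with $kn_0$ sets rather than $n_0$. This costs a factor $k$, but so many sets may cover far more than a $1-1/e$ fraction of $\Omega$.

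\subsection{Removing Locality}

We bundle many independent left vertices together and use only a random one of them. This is a simple case of the concatenation with a sampler used by Moshkovitz~\cite{Mos14}.

Let $\cG^{(t)}$ be the instance with left vertices $\cS^t$, left labels $\Sigma_L^t$, and the same right vertices and labels as $\cG$. The vertex $\bs=(s_1,\dots,s_t)$ has one edge for each $\tau\in[t]$ and each edge $e=(s_\tau,v)$ of $\cG$. This edge goes to $v$, and its map is $\ba\mapsto\pi_e(a_\tau)$. Once the right labels are fixed, the coordinates of $\ba$ can be optimized separately. Hence $\val(\cG^{(t)})=\val(\cG)$.

For the rest of this section, $K$, $g_\bs$, $\mu_\bs$ and $\mu$ refer to the masking channel of $\cG^{(t)}$ with the family (H1). The benefit of bundling is that $g_\bs$ can now be compared with a measure that does not depend on $\bs$.

\begin{lemma}\label{lem:global}
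Suppose that $\val(\cG)\le\sigma$. For a partition $(A_1,\dots,A_k)$ of $\cY$, let $\delta_{i,\bs}=\max\{0,\ g_\bs(A_i)-\mu(A_i)\}$. Then
\[
\E_{i\in[k]}\ \E_{\bs\in\cS^t}\delta_{i,\bs}\le\sqrt\sigma+\frac1{2\sqrt t}.
\]
\end{lemma}

\begin{proof}
Since $g_\bs\ge\mu_\bs$, we have $\delta_{i,\bs}\le\big(g_\bs(A_i)-\mu_\bs(A_i)\big)+|\mu_\bs(A_i)-\mu(A_i)|$. Lemma~\ref{lem:advantage} bounds the average of the first term by $\sqrt\sigma$. For uniform $\bs$, the number $\mu_\bs(A_i)$ is an average of $t$ independent variables in $[0,1]$, each with mean $\mu(A_i)$. Its standard deviation is thus at most $1/(2\sqrt t)$.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Take $\cG$ from Theorem~\ref{thm:raz}, put $\sigma=2^{-\alpha r}$, and take $(\Omega,\mathcal T)$ from Lemma~\ref{lem:cover}. The inputs of $W$ are the tuples $(\bs,\ba,m,T)$ with $T\in\mathcal T$. The first receiver gets the output of $K$ on $(\bs,\ba,m)$. The second gets $(\bs,\omega)$, where $\omega$ is an independent uniform element of $T$. Let $k_2=n_0^{t+1}$. For constant $k,r,t$, this takes polynomial time.

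{\bf Completeness.} Let $T_1,\dots,T_{n_0}\in\mathcal T$ partition $\Omega$. Identify the second message with a pair $(\bs,u)\in\cS^t\times[n_0]$. Send $(\bs,\ba,m,T_u)$, where $a_\tau=a^*(s_\tau)$ and $m$ is the first message. The second receiver reads $\bs$ and recovers $u$ from $\omega$. The first uses~\eqref{eq:decode}.

{\bf Soundness.} Fix decoders $(A_i)$ and $(B_j)$. Define
\[
B_j^\bs=\{\omega:(\bs,\omega)\in B_j\},\qquad w_{j,\bs}=\max_{T\in\mathcal T}\frac{|B_j^\bs\cap T|}{|T|}.
\]
For each $\bs$, the sets $B_j^\bs$ partition $\Omega$, so $\sum_jw_{j,\bs}\le n_0$. The two outputs are independent given the input, and therefore
\[
\max_xW(A_i\times B_j\mid x)=\max_\bs g_\bs(A_i)\,w_{j,\bs}\le\mu(A_i)\max_\bs w_{j,\bs}+\sum_\bs\delta_{i,\bs}\,w_{j,\bs}.
\]
Sum over $i,j$ and divide by $kk_2=kn_0^{t+1}$. The success probability is at most
\begin{equation}\label{eq:split}
\frac1k\cdot\frac1{k_2}\sum_j\max_\bs w_{j,\bs}\ +\ \E_i\E_\bs\delta_{i,\bs}.
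\end{equation}

To bound the first term, assign each $j$ to one $\bs$ that maximizes $w_{j,\bs}$, and let $T^j$ be a set attaining this value. Let $\lambda_\bs n_0$ be the number of indices assigned to $\bs$. Then $\E_\bs\lambda_\bs=1$. Because the sets $B_j^\bs$ are disjoint, Lemma~\ref{lem:cover} gives
\[
\sum_{j\text{ assigned to }\bs}w_{j,\bs}\le\frac{n_0}{|\Omega|}\Big|\bigcup_{j\text{ assigned to }\bs}T^j\Big|\le n_0f(\lambda_\bs).
\]
As $f$ is concave,
\[
\frac1{k_2}\sum_j\max_\bs w_{j,\bs}\le\E_\bs f(\lambda_\bs)\le f(1)=1-\frac1e+4\sqrt\sigma.
\]
Together with Lemma~\ref{lem:global}, this bounds~\eqref{eq:split} by $(1-1/e)/k+5\sqrt\sigma+1/(2\sqrt t)$. It remains to choose constants $r,t$ with $\sqrt\sigma\le\eps/10$ and $t\ge1/\eps^2$.
\end{proof}

\section{Inapproximability of the Capacities}

We now prove Theorems~\ref{thm:state} and~\ref{thm:sum}. The left vertex $s$ becomes the state. Two new difficulties appear. First, a noncausal sender may correlate $U$ with the state and so concentrate on a small set of left vertices, where the instance could be satisfiable. We must show that this costs as much as it gains. Second, hiding many bits requires soundness against very long lists of labels, and Theorem~\ref{thm:raz} does not provide this in polynomial time.

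\subsection{Robust Soundness Against Lists}

The following notion addresses both points. It is a list version of the robust soundness of PCPs; see~\cite{DH13}.

\begin{definition}
Let $\cG$ be a Label Cover instance, and let $\Lambda\ge1$ and $\eta>0$. Given lists $L(v)\subseteq\Sigma_R$ for $v\in V$, call $s\in\cS$ \emph{exceptional} if there is a label $a$ such that $\pi_e(a)\in L(v)$ for more than an $\eta$ fraction of the edges $e=(s,v)$ at $s$. The instance is \emph{$(\Lambda,\eta)$-sound} if, whenever all lists have size at most $\Lambda$, at most a $1/\Lambda$ fraction of $\cS$ is exceptional.
\end{definition}

\begin{lemma}\label{lem:value-list}
If $\val(\cG)\le\Lambda^{-3}$, then $\cG$ is $(\Lambda,1/\Lambda)$-sound.
\end{lemma}

\begin{proof}
Suppose that a $\delta$ fraction of $\cS$ is exceptional. Give each exceptional vertex a label that witnesses this, and give each $v$ with a nonempty list a random label from it. In expectation at least a $\delta/\Lambda^2$ fraction of the edges is satisfied. Hence $\delta\le1/\Lambda$.
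\end{proof}

For NP-hardness, we start instead from the PCP of Dinur, Fischer, Kindler, Raz and Safra.

\begin{theorem}[\cite{DFKRS11}]\label{thm:dfkrs}
For every $\beta<1$ there is an integer $q$ with the following property. A 3CNF formula of sufficiently large size $n$ can be mapped in polynomial time to a system $\cC$ of constraints over an alphabet $F$ with $2^{(\log n)^\beta}\le|F|\le n$, each involving at most $q$ variables. If the formula is satisfiable, then so is $\cC$. Otherwise, every assignment satisfies at most a $2/|F|$ fraction of $\cC$.
\end{theorem}

We play the constraint-versus-variable game on this system a constant number of times in parallel. We only make $\eta$ a small constant, but the list size $\Lambda$ stays polynomial in $|F|$.

\begin{lemma}\label{lem:np-list}
Fix $\beta<1$ and $\eta\in(0,1)$. For large $n$, the system of Theorem~\ref{thm:dfkrs} can be mapped in polynomial time to a Label Cover instance $\cG$ with $|\Sigma_L|\le|F|^{O(1)}$ and $|F|\le2^\ell\le|F|^{O(1)}$ such that:
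\begin{itemize}
\item \emph{(Completeness)} If the formula is satisfiable, then $\val(\cG)=1$.
\item \emph{(Soundness)} Otherwise, $\cG$ is $(\Lambda,\eta)$-sound for $\Lambda=|F|^{1/(q+2)}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that each constraint is satisfiable on its own.\footnote{Otherwise the formula is unsatisfiable, and we replace $\cC$ by the system of all constraints $x=c$, for $c\in F$, on a single variable.} List the variables of each constraint in exactly $q$ slots, repeating a variable if necessary. Let $t=\lceil q\ln(1/\eta)\rceil$.

The left vertices are the tuples $(c_1,\dots,c_t)\in\cC^t$. A left label specifies a satisfying assignment of each $c_j$ separately. We index these labels by a common set of size $|F|^{qt}$, with repetitions. Each left vertex has one edge for each $(p_1,\dots,p_t)\in[q]^t$. The edge leads to the tuple $v=(v_1,\dots,v_t)$, where $v_j$ is the variable in slot $p_j$ of $c_j$. Its map returns the values in these $t$ slots. Thus $\Sigma_R=F^t$, which we embed in $\{0,1\}^\ell$ with $\ell=\lceil t\log|F|\rceil$.

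{\bf Completeness.} A satisfying assignment of $\cC$ induces perfect labelings.

{\bf Soundness.} Fix lists $L(v)$ of size at most $\Lambda$. For $j\in[t]$, constraints $c_{-j}=(c_i)_{i\ne j}$ and a variable $x$, define
\[
L_{j,c_{-j}}(x)=\{b_j:\ b\in L(v)\text{ for some }v\text{ with }v_j=x\text{ and }v_i\text{ a variable of }c_i\text{ for all }i\ne j\}.
\]
These lists have size at most $q^t\Lambda$, and they do not depend on $c_j$. Call a left vertex \emph{$j$-bad} if $c_j$ has a satisfying assignment that gives each of its variables $x$ a value in $L_{j,c_{-j}}(x)$.

Fix $j$ and $c_{-j}$, and give each variable an independent random value from its list, or any value if the list is empty. Each $c_j$ that makes the vertex $j$-bad is satisfied with probability at least $(q^t\Lambda)^{-q}$. So such $c_j$ form at most a $2(q^t\Lambda)^q/|F|$ fraction of $\cC$. The fraction of left vertices that are $j$-bad for some $j$ is therefore at most
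\[
\frac{2t(q^t\Lambda)^q}{|F|}=\frac{2tq^{tq}}{\Lambda^2}\le\frac1\Lambda,
\]
where the last step holds for large $n$.

Now take a left vertex that is not $j$-bad for any $j$, and any label for it. For each $j$, there is a slot $p_j^*$ of $c_j$ whose value is outside the list $L_{j,c_{-j}}$ of its variable. If an edge has $p_j=p_j^*$ for some $j$, then the projected label is not in $L(v)$. The remaining edges form a fraction $(1-1/q)^t\le\eta$. Hence the vertex is not exceptional.
\end{proof}

\subsection{The Channels}

Let $\cG$ be a Label Cover instance, let $k\le2^\ell$ be a power of two, and let $K$ be the masking channel with the family (H2). Let $\widetilde K$ output the erasure symbol $\bot$ with probability $1/2$, and behave like $K$ otherwise. Put $R=\frac12\log k$. We define two channels.
\begin{itemize}
\item $W_{\mathrm{st}}$ has a uniform state $s\in\cS$, input $(a,m)\in\Sigma_L\times Z$, and output drawn from $\widetilde K(\cdot\mid s,a,m)$.
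\item $W_{\mathrm{bc}}$ has input $(s,a,m)$. Its first output is drawn from $\widetilde K(\cdot\mid s,a,m)$, and its second output is $s$.
\end{itemize}
The erasure is there because biasing the state can help the sender twice: it biases $v$, and it may weaken the mask. We will see that each gain is at most the price paid for the bias, up to a small error. Halving the total gain then cancels the advantage.

\subsection{Completeness}

\begin{lemma}\label{lem:cap-complete}
If $\val(\cG)=1$, then $\Cc(W_{\mathrm{st}})\ge R$ and $\Csum(W_{\mathrm{bc}})\ge\log|\cS|+R$.
\end{lemma}

\begin{proof}
Let $S\in\cS$ and $U\in Z$ be uniform and independent, and feed $(S,a^*(S),U)$ to $\widetilde K$. By~\eqref{eq:decode}, the output $Y$ determines $U$ unless it is erased. Hence $I(U;Y)=R$. Also $H(S\mid U)=\log|\cS|$. Now apply~\eqref{eq:capacities} and~\eqref{eq:sum}.
\end{proof}

\subsection{Soundness}

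Write $D(\cdot\|\cdot)$ for relative entropy. Let $\widetilde\mu$ put mass $1/2$ on $\bot$ and distribute the rest according to $\mu$. The main step is the following inequality.

\begin{lemma}\label{lem:entropy}
Suppose that $\cG$ is $(\Lambda,\eta)$-sound. Let $P$ be any distribution of the input $(s,a,m)$, let $\Delta=\log|\cS|-H(s)$, and let $\widetilde P_Y$ be the resulting output distribution of $\widetilde K$. Then
\[
D(\widetilde P_Y\|\widetilde\mu)\le\Delta+\eta R+\frac{2k}\Lambda.
\]
\end{lemma}

\begin{proof}
Run $K$ on an input drawn from $P$. Let $P_Y$ be the distribution of its output $(v,h,z)$, and write $b=\pi_e(a)$. All probabilities below refer to this experiment. We have $D(\widetilde P_Y\|\widetilde\mu)=\frac12D(P_Y\|\mu)$.

Under both $P_Y$ and $\mu$, the vertex $v$ is obtained from $s$ by following a random edge, and under $\mu$ the vertex $s$ is uniform. By data processing, the relative entropy between the two distributions of $v$ is at most $\Delta$. In both cases $h$ is uniform and independent of $v$. The chain rule gives
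\begin{equation}\label{eq:chain}
D(P_Y\|\mu)\le\Delta+\big(\log k-H(z\mid v,h)\big).
\end{equation}

Let $L(v)$ be the set of values of $b$ whose probability given $v$ is at least $1/\Lambda$, and let $L(v)$ be empty if $v$ has probability zero. Then $|L(v)|\le\Lambda$. Put $\rho_v=\Pr[b\in L(v)\mid v]$ and $\rho=\E_v\rho_v$.

\emph{Labels outside the lists hide the message.} Fix $v$ with $\rho_v<1$, and condition on $v$ and on $b\notin L(v)$. Then $h$ is still uniform and independent of $(b,m)$, and every value of $b$ has probability at most $1/(\Lambda(1-\rho_v))$. Let $p_h$ be the conditional distribution of $z$. Any distribution $p$ satisfies $H(p)\ge-\log\sum_zp(z)^2$. So Jensen's inequality, Lemma~\ref{lem:hash} and the bound $\log(1+x)\le2x$ give
\[
\E_h\big[\log k-H(p_h)\big]\le\log\Big(1+\frac{k}{\Lambda(1-\rho_v)}\Big)\le\frac{2k}{\Lambda(1-\rho_v)}.
\]
On the event $b\in L(v)$ we use the trivial bound $\log k$. Conditioning on the indicator of this event can only decrease the entropy of $z$, and hence
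\begin{equation}\label{eq:deficiency}
\log k-H(z\mid v,h)\le\rho\log k+\frac{2k}\Lambda.
\end{equation}

\emph{Hitting the lists is expensive.} Let $\mathcal E\subseteq\cS$ be the set of exceptional vertices for these lists. Given the input, the edge $e$ is uniform among the edges at $s$. Thus $\rho\le\eta+\Pr[s\in\mathcal E]$. For every $\phi:\cS\to\mathbb R$, the variational formula for relative entropy gives
\[
\E_P\phi(s)\le\Delta+\log\Big(\frac1{|\cS|}\sum_{s\in\cS}2^{\phi(s)}\Big).
\]
Take $\phi=\log k$ on $\mathcal E$ and $\phi=0$ elsewhere. Since $|\mathcal E|\le|\cS|/\Lambda$, we get $\Pr[s\in\mathcal E]\log k\le\Delta+\log(1+k/\Lambda)$. Therefore
\begin{equation}\label{eq:heavy}
\rho\log k\le\eta\log k+\Delta+\frac{2k}\Lambda.
\end{equation}

Combining~\eqref{eq:chain},~\eqref{eq:deficiency} and~\eqref{eq:heavy} yields $D(P_Y\|\mu)\le2\Delta+\eta\log k+4k/\Lambda$. Dividing by two completes the proof.
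\end{proof}

\begin{lemma}\label{lem:cap-sound}
If $\cG$ is $(\Lambda,\eta)$-sound, then both $\Cnc(W_{\mathrm{st}})$ and $\Csum(W_{\mathrm{bc}})-\log|\cS|$ are at most $\eta R+2k/\Lambda$.
\end{lemma}

\begin{proof}
Consider any joint distribution of $U$ and an input of $\widetilde K$. Let $S$ be the first coordinate of the input and let $Y$ be the output. For any distribution $Q$ on outputs, $I(U;Y)\le\E_uD(P_{Y\mid U=u}\|Q)$. Take $Q=\widetilde\mu$, and apply Lemma~\ref{lem:entropy} to the input distribution given each value $u$. This gives
\[
I(U;Y)\le\log|\cS|-H(S\mid U)+\eta R+\frac{2k}\Lambda.
\]
For $W_{\mathrm{bc}}$ we have $Y_2=S$, and the claim follows from~\eqref{eq:sum}. For $W_{\mathrm{st}}$ the state is uniform, so $\log|\cS|-H(S\mid U)=I(U;S)$, and the claim follows from~\eqref{eq:capacities}.
\end{proof}

\subsection{Choosing the Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:state}]
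In both statements, we let $k$ be the largest power of two not exceeding $\sqrt\Lambda$, and we output $W_{\mathrm{st}}$ and $R$. Then $R=\frac14\log\Lambda-O(1)$ and $2k/\Lambda\le2/\sqrt\Lambda$. Completeness is Lemma~\ref{lem:cap-complete}. We may pad the formula so that $n$ is large.

For NP-hardness, use Lemma~\ref{lem:np-list} with $\beta=1-\gamma/2$ and $\eta=\eps/2$. We have $k\le|F|\le2^\ell$, as (H2) requires. All alphabets have polynomial size, so the reduction takes polynomial time and $\log N=O(\log n)$. Moreover, $R=\Theta(\log|F|)=\Omega((\log n)^\beta)$, which exceeds $(\log N)^{1-\gamma}$. In the soundness case, Lemma~\ref{lem:cap-sound} gives $\Cnc\le\eps R/2+2/\sqrt\Lambda\le\eps R$.

For the second statement, use Theorem~\ref{thm:raz} with $r=\lceil\log n\rceil^{\lceil1/\gamma\rceil}$, and put $\Lambda=2^{\alpha r/3}$. Again $k\le2^r=2^\ell$. The reduction takes time $n^{O(r)}$, and $R=\Theta(r)$ while $(\log N)^{1-\gamma}=o(r)$. In the soundness case, Lemmas~\ref{lem:value-list} and~\ref{lem:cap-sound} give
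\[
\Cnc\le\frac R\Lambda+\frac2{\sqrt\Lambda}\le\Lambda^{-1/4}\le2^{-R}.
\]

In both cases $|\cX|=k|\Sigma_L|\le\Lambda^{O(1)}$, so $R=\Omega(\log|\cX|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Use the first set of parameters above with $\eps=1/2$, and output $W_{\mathrm{bc}}$, which has polynomial size. By Lemmas~\ref{lem:cap-complete} and~\ref{lem:cap-sound}, its sum capacity is at least $\log|\cS|+R$ if the formula is satisfiable, and at most $\log|\cS|+R/2$ otherwise. The gap is $\Omega((\log n)^{1-\gamma/2})$, which exceeds $2(\log N)^{1-\gamma}$ for large $n$.
\end{proof}

\section{Conclusion}

We determined the approximation threshold of Broadcast Channel Coding whenever one of the two message sets has fixed size, and we showed that three classical single-letter capacity formulas are hard to approximate. Two quantitative questions remain. We do not know whether Broadcast Channel Coding is hard to within a polynomial factor, and we do not know whether the additive error $(\log N)^{1-\gamma}$ can be raised to $\Omega(\log N)$. The second would follow, by the same proof, from the sliding scale conjecture~\cite{BGLR93} in place of Theorem~\ref{thm:dfkrs}.

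It would also be interesting to find the threshold for deterministic broadcast channels, where the ratio $(1-1/e)^2$ of~\cite{FF23} is achievable. Our reductions do not apply there, since the mask relies on an edge that the sender cannot predict.

\begin{thebibliography}{ALMSS98}

\bibitem[ALMSS98]{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3), 1998.

\bibitem[Ari72]{Ari72} S.~Arimoto. An algorithm for computing the capacity of arbitrary discrete memoryless channels. \emph{IEEE Trans. Inf. Theory}, 18(1), 1972.

\bibitem[AS98]{AS98} S.~Arora and S.~Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM}, 45(1), 1998.

\bibitem[BF18]{BF18} S.~Barman and O.~Fawzi. Algorithmic aspects of optimal channel coding. \emph{IEEE Trans. Inf. Theory}, 64(2), 2018. arXiv:1508.04095.

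\bibitem[BGLR93]{BGLR93} M.~Bellare, S.~Goldwasser, C.~Lund and A.~Russell. Efficient probabilistically checkable proofs and applications to approximation. In \emph{STOC}, 1993.

\bibitem[Bla72]{Bla72} R.~Blahut. Computation of channel capacity and rate-distortion functions. \emph{IEEE Trans. Inf. Theory}, 18(4), 1972.

\bibitem[Cov72]{Cov72} T.~Cover. Broadcast channels. \emph{IEEE Trans. Inf. Theory}, 18(1), 1972.

\bibitem[DFKRS11]{DFKRS11} I.~Dinur, E.~Fischer, G.~Kindler, R.~Raz and S.~Safra. PCP characterizations of NP: toward a polynomially-small error-probability. \emph{Computational Complexity}, 20(3), 2011.

\bibitem[DH13]{DH13} I.~Dinur and P.~Harsha. Composition of low-error 2-query PCPs using decodable PCPs. \emph{SIAM J. Comput.}, 42(6), 2013.

\bibitem[DYW04]{DYW04} F.~Dupuis, W.~Yu and F.~Willems. Blahut--Arimoto algorithms for computing channel capacity and rate-distortion with side information. In \emph{ISIT}, 2004.

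\bibitem[EK11]{EK11} A.~El Gamal and Y.-H.~Kim. \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem[Fei98]{Fei98} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45(4), 1998.

\bibitem[FF23]{FF23} O.~Fawzi and P.~Ferm\'e. Broadcast channel coding: algorithmic aspects and non-signaling assistance. arXiv:2310.05515, 2023.

\bibitem[FLT04]{FLT04} U.~Feige, L.~Lov\'asz and P.~Tetali. Approximating min sum set cover. \emph{Algorithmica}, 40(4), 2004.

\bibitem[GP80a]{GP80a} S.~I.~Gelfand and M.~S.~Pinsker. Coding for channel with random parameters. \emph{Problems of Control and Information Theory}, 9(1), 1980.

\bibitem[GP80b]{GP80b} S.~I.~Gelfand and M.~S.~Pinsker. Capacity of a broadcast channel with one deterministic component. \emph{Problems of Information Transmission}, 16(1), 1980.

\bibitem[ILL89]{ILL89} R.~Impagliazzo, L.~Levin and M.~Luby. Pseudo-random generation from one-way functions. In \emph{STOC}, 1989.

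\bibitem[LALS20]{LALS20} F.~Leditzky, M.~Alhejji, J.~Levin and G.~Smith. Playing games with multiple access channels. \emph{Nature Communications}, 11, 2020. arXiv:1909.02479.

\bibitem[Mar79]{Mar79} K.~Marton. A coding theorem for the discrete memoryless broadcast channel. \emph{IEEE Trans. Inf. Theory}, 25(3), 1979.

\bibitem[Mos14]{Mos14} D.~Moshkovitz. Parallel repetition from fortification. In \emph{FOCS}, 2014.

\bibitem[Raz98]{Raz98} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.

\end{thebibliography}

\appendix

\section{Feige's Set System}\label{app:cover}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Write $\Gamma(\cdot)$ for neighborhoods in the graph of $\cG$. Let $\Omega$ consist of the pairs $(v,\varphi)$ with $v\in V$ and $\varphi:\Sigma_R\to\Gamma(v)$. It has polynomial size because $|\Sigma_R|$ is constant. The family $\mathcal T$ consists of the sets
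\[
T_{s,a}=\{(v,\varphi):\ v\in\Gamma(s),\ \varphi(\pi_{(s,v)}(a))=s\},\qquad s\in\cS,\ a\in\Sigma_L.
\]
If $d_L$ and $d_R$ are the left and right degrees, then $|T_{s,a}|/|\Omega|=d_L/(d_R|V|)=1/n_0$.

{\bf Completeness.} For perfect labelings $a^*,b^*$, the element $(v,\varphi)$ lies in $T_{s,a^*(s)}$ exactly when $s=\varphi(b^*(v))$. These $n_0$ sets therefore partition $\Omega$.

{\bf Soundness.} Choose at most $\lambda n_0$ sets, and let $M_s$ be the set of labels $a$ for which $T_{s,a}$ is chosen. Let $p_{v,b}$ be the fraction of $s\in\Gamma(v)$ with $b\in\pi_{(s,v)}(M_s)$. Put $P_v=\sum_bp_{v,b}$ and $p_v=\max_bp_{v,b}$. By biregularity, $\E_vP_v\le\E_s|M_s|\le\lambda$.

The values of a random $\varphi$ are independent, so the fraction of elements $(v,\varphi)$ left uncovered at $v$ is $\prod_b(1-p_{v,b})$. We claim that
\begin{equation}\label{eq:uncovered}
\prod_b(1-p_{v,b})\ge e^{-P_v}-2p_v.
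\end{equation}
This is trivial if $p_v>1/2$. Otherwise, $1-x\ge e^{-x/(1-x)}\ge e^{-(1+2p_v)x}$ for $0\le x\le p_v$. The product is then at least $e^{-P_v}(1-2p_vP_v)$, and~\eqref{eq:uncovered} follows from $P_ve^{-P_v}\le1$.

Next we bound $\E_vp_v$. Label each $v$ by a value $b(v)$ attaining $p_v$. Then $\E_vp_v$ is the fraction of edges $(s,v)$ with $b(v)\in\pi_{(s,v)}(M_s)$. By Markov's inequality, at most a $\lambda\sqrt\sigma$ fraction of all edges have $|M_s|>1/\sqrt\sigma$. Giving each $s$ with $M_s\ne\emptyset$ a random label from $M_s$ thus satisfies, in expectation, at least a $\sqrt\sigma\,(\E_vp_v-\lambda\sqrt\sigma)$ fraction of the edges. This is at most $\sigma$, so $\E_vp_v\le(1+\lambda)\sqrt\sigma$.

Averaging~\eqref{eq:uncovered} over $v$ and using the convexity of $e^{-x}$, the covered fraction of $\Omega$ is at most $1-e^{-\lambda}+2(1+\lambda)\sqrt\sigma$.
\end{proof}

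\end{document}
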